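\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\In}{^{\rm in}}
\newcommand{\Out}{^{\rm out}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
\textbf{\Large The number of solitary waves supported by the modified FitzHugh-Nagumo equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract. }{\small
The paper is devoted to solitary traveling wave (TW) solutions of the modified, or hyperbolic, FitzHugh-Nagumo (mFHN) system. Two such solutions, a fast and a slow one, are known from earlier work. We determine whether there are others when the recovery is slow. An explicit curve divides the plane of the two remaining kinetic parameters. On one side of it the system has exactly two solitary waves. On the other side it has infinitely many, and the number of $N$-humped waves grows exponentially with $N$, although the rest state is not a saddle-focus. This alternative covers the classical FitzHugh-Nagumo system as well. For any fixed time of relaxation, all the waves except the fast one are shown to be spectrally unstable. We also prove the conjecture that waves exceeding the characteristic velocity are either absent or unstable.}
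\end{quote}

\begin{quote}\textbf{Keywords: }{\small modified FitzHugh-Nagumo model; solitary wave solutions; multi-humped waves; homoclinic orbits; spectral stability}
\end{quote}

\section{Introduction}

Active media transmit signals by means of pulses whose shape and velocity are selected by the medium itself. The best known example is the nerve impulse, described by the Hodgkin-Huxley model \cite{HH} and by its simplification due to FitzHugh and Nagumo \cite{FitzHugh,Nagumo}. These models are parabolic. Taking the relaxation effects into account \cite{Engelbrecht,GVS} bounds the velocity of propagation and leads to the mFHN system
\begin{equation}\label{pde}
\tau v_{tt}+v_t=v_{xx}+f(v)-w,\qquad w_t=\epsilon(v-\gamma w),
\end{equation}
where $f(v)=v(v-a)(1-v)$, $\epsilon>0$, and $\tau\ge0$ is the time of relaxation. We assume throughout that
\begin{equation}\label{H}
0<a<\tfrac12,\qquad 0<\gamma<1/m,\qquad m=\max_v f(v)/v=(1-a)^2/4,
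\end{equation}
so that the origin is the only rest state.

For $\tau=0$ and small $\epsilon$, a fast and a slow pulse were constructed in \cite{Hastings76,Carpenter,Hastings82}. The fast pulse is locally unique \cite{JKL} and stable \cite{Jones84,Yanagida}, while the slow one is unstable \cite{Flores}. Multiple pulses are known to appear when the tails oscillate \cite{EFF,Hastings82,CS}. The work closest to ours is that of Krupa, Sandstede and Szmolyan \cite{KSS}. They joined the fast and slow branches near $a=1/2$. They also proved the existence of inclination-flip points, and pointed to them as evidence for $N$-pulses, which bifurcate near such points under suitable conditions \cite{HKK}. These results are local, and to our knowledge the total number of pulses has not been determined.

For $\tau>0$ the existence of solitary waves was established in \cite{GVS}, where a two-humped wave was also found numerically. Gawlik, Skurativskyi and Vladimirov \cite{GSV} then computed two solitary waves, and gave numerical evidence that the fast one is stable and the slow one is not. They also conjectured that solitary waves with velocity $c>1/\sqrt\tau$ either do not exist or are unstable.

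The aim of this work is to replace ``two waves'' with a count that takes in all velocities and all profiles. We show that for small $\epsilon$ the number is exactly two if $\gamma<\gamma_*(a)$ and is infinite if $\gamma>\gamma_*(a)$, where $\gamma_*$ is an elementary function. The second case includes all $a\le2/5$. We further show that only the fast wave can be stable, and we prove the above conjecture.

The paper is organized as follows. In Sec.~\ref{s2} we pass to a dynamical system, state the main result and locate the waves in the parametric space. Sec.~\ref{s3} describes the trajectories near the slow manifolds. The uniqueness of the fast wave is proved in Sec.~\ref{s4}. The threshold $\gamma_*$ and the case of two waves are treated in Sec.~\ref{s5}, and the multi-humped waves are constructed in Sec.~\ref{s6}. Spectral stability is studied in Sec.~\ref{s7}, and Sec.~\ref{s8} contains concluding remarks.

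\section{Location of the solitary waves in the parametric space}\label{s2}

By a solitary wave we mean a nonzero classical solution of (\ref{pde}) that depends on $\xi=x+ct$ and vanishes as $|\xi|\to\infty$. Waves differing by a shift or a reflection are identified, so $c\ge0$. There are none with $c=0$. Indeed, then $v''=v/\gamma-f(v)$ has the sign of $v$, which excludes both a positive maximum and a negative minimum.

Let $0<c$ and $\tau c^2<1$. We use the rescaling familiar from damped wave equations (see, e.g., \cite{GJ}):
\[
\beta=\frac1{1-\tau c^2},\qquad z=\sqrt\beta\,\xi,\qquad \sigma=\sqrt\beta\,c,\qquad \delta=\frac\epsilon\sigma .
\]
The profile then satisfies
\begin{equation}\label{ode}
v'=u,\qquad u'=\sigma u-f(v)+w,\qquad w'=\delta(v-\gamma w).
\end{equation}
This system does not contain $\tau$, and every $\sigma>0$ corresponds to exactly one velocity $c=\sigma/\sqrt{1+\tau\sigma^2}$. Put
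\[
\sigma_0=\frac{1-2a}{\sqrt2},\qquad r=\frac{3\sqrt a}{\sqrt2\,(1+a)}\in(0,1),\qquad \Theta=\artanh r,
\]
\begin{equation}\label{thr}
\begin{split}
\kappa_0&=\frac9{(1+a)^2}\,\frac{\Theta-r}{r-\frac23r^3-(1-r^2)\Theta},\\
\gamma_*(a)&=\frac1a\Bigl(1+\frac{r}{(1-r^2)\Theta}\Bigr)-\kappa_0 .
\end{split}
\end{equation}

\begin{theorem}\label{main}
Under condition (\ref{H}) there is $\epsilon_0(a,\gamma)>0$ such that, for $0<\epsilon<\epsilon_0$ and every $\tau\ge0$, the solitary waves with $\tau c^2<1$ are as follows.
\begin{enumerate}
\item[(i)] Exactly one wave, called fast, has $\sigma^2>(\kappa_0+1)\epsilon$. For this wave $\sigma=\sigma_0+O(\epsilon)$.
\item[(ii)] If $\gamma<\gamma_*(a)$, there is exactly one other wave. It has one hump, and $\sigma^2=\kappa_0\epsilon+O(\epsilon^{3/2})$.
\item[(iii)] If $\gamma>\gamma_*(a)$, there are infinitely many other waves, with pairwise different velocities. They include an $N$-humped wave for every $N\ge1$.
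\end{enumerate}
If $\tau\epsilon\le a$, there are no solitary waves with $\tau c^2\ge1$. Finally, $\gamma_*(a)<0$ for $a\le2/5$, and $\gamma_*(a)\to+\infty$ as $a\to1/2$.
\end{theorem}

Thus for $a\le2/5$ every admissible $\gamma$ gives infinitely many waves, while for $a$ close to $1/2$ every admissible $\gamma$ gives exactly two.

We first deal with the large velocities. No smallness of $\epsilon$ is needed here.

\begin{proposition}\label{super}
If $\tau\epsilon(1-\epsilon\gamma^2)\le a+\epsilon\gamma$, there is no solitary wave with $\tau c^2\ge1$. Otherwise every solitary wave has essential spectrum in the open right half-plane.
\end{proposition}

\begin{proof}
Let $P_\tau(\lambda)=(\tau\lambda^2+\lambda+a)(\lambda+\epsilon\gamma)+\epsilon$. By the Routh-Hurwitz criterion, all its roots have negative real parts if $\tau\epsilon(1-\epsilon\gamma^2)<a+\epsilon\gamma$, and some root has positive real part if the opposite strict inequality holds.

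If $\tau c^2\ge1$, then in the variable $\xi/c$ the profile satisfies
\[
\tau'\ddot v+\dot v=f(v)-w,\qquad \dot w=\epsilon(v-\gamma w),\qquad \tau'=\tau-c^{-2}\in[0,\tau).
\]
The characteristic polynomial at the origin is $P_{\tau'}$. In the first case of the proposition the origin is therefore a sink, and no other orbit tends to it as $\xi\to-\infty$. In the second case $P_\tau$ has a root with $\operatorname{Re}\lambda>0$. For this $\lambda$ the linearization about the rest state has a solution $e^{\lambda t}\cdot\mathrm{const}$. Cutting it off on long intervals far in the tail of a wave gives a Weyl sequence.
\end{proof}

From now on we study (\ref{ode}). The letter $C$ denotes positive constants independent of $\epsilon$ and $\tau$. The characteristic equation at the origin is
\[
(\mu^2-\sigma\mu-a)(\mu+\delta\gamma)=\delta .
\]
It has no imaginary roots. For small $\delta$ its roots are real, one positive and two negative. Hence the unstable manifold is one-dimensional for all $\sigma,\delta>0$. It is tangent to $(1,\mu,\delta/(\mu+\delta\gamma))$, where $\mu>\sigma$ is the positive root. Bounds like the first ones below appear in \cite{Hastings76,GVS}.

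\begin{lemma}\label{apriori}
A solitary wave is the branch of the unstable manifold that enters the positive octant. It satisfies
\[
\epsilon/m\le\sigma^2<4m,\qquad \delta\le\sqrt{m\epsilon},\qquad |v|+|u|+|w|\le C .
\]
If $\epsilon$ is small, then $w>0$ everywhere.
\end{lemma}

\begin{proof}
The negative octant is forward invariant and $v$ decreases there, so the other branch is not homoclinic. If $\sigma^2\ge4m$, the set $\{v>0,\ w>0,\ u>\sigma v/2\}$ is forward invariant, since $(u-\sigma v/2)'=\sigma^2v/4-f(v)+w>0$ when $u=\sigma v/2$. The positive branch starts in this set, where $v$ increases. Hence $\sigma^2<4m<1$.

We multiply the second equation by $u$ and by $v$, integrate, and use $v=w'/\delta+\gamma w$. This gives $\int w'^2=\epsilon\int u^2$ and
\[
\int u^2=\int vf(v)-\gamma\int w^2\le\frac m{\delta^2}\int w'^2-\gamma(1-m\gamma)\int w^2\le\frac{m\epsilon}{\delta^2}\int u^2 .
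\]
So $\delta^2\le m\epsilon$ and $\sigma^2\ge\epsilon/m$.

Let $V=\max|v|$. Then $|w|\le V/\gamma$. At a point where $|v|=V$ we get $f(V)\ge-V/\gamma$ or $f(-V)\le V/\gamma$, so $V\le C$. The bound for $u$ follows by interpolation from that for $v''-\sigma v'$.

It remains to show that $w$ and $w+av/2$ stay positive. Suppose one of them first vanishes at $z_0$. Since $w'>0$ when $w=0<v$, at $z_0$ we must have $v\le0$, $w=-av/2$ and $(w+av/2)'\le0$. If $v(z_0)=0$, then $u(z_0)<0$ and the orbit enters the negative octant. Otherwise put $V_1=-v(z_0)>0$. Then $u(z_0)\le\delta(2/a+\gamma)V_1\le aV_1/8$ for small $\epsilon$. As long as $v\le-3V_1/4$, we have $w\le aV_1/2$ and $f(v)\ge3aV_1/4$. Hence $u'\le\sigma u-aV_1/4$, and so $u'\le-aV_1/8$. This gives $v\le-V_1+aV_1/16$. The inequalities therefore persist and $v\to-\infty$, a contradiction.
\end{proof}

In particular, there is at most one wave for each velocity.

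\section{Behavior of the trajectories near the slow manifolds}\label{s3}

At $\delta=0$ the variable $w$ is a parameter of the planar \emph{layer system} $v'=u$, $u'=\sigma u-f(v)+w$. Write
\[
f(s+y)=w_M+b^2y-y^3,\qquad s=\frac{1+a}3,\quad b^2=\frac{1-a+a^2}3,
\]
where $w_M=f(s)>0$, and put $w^*=2w_M$. Let $v_-(w)\le s-b/\sqrt3$ and $v_+(w)\ge s+b/\sqrt3$ be the roots of $f(v)=w$ on the left and right branches of the cubic. They are saddles, except at the folds. The right branch ends at a fold with $w=w_f>w^*$. The layer system is symmetric under $(v,u,w)\mapsto(2s-v,-u,w^*-w)$. We need three classical facts about its orbits that are bounded on the whole line.

\begin{enumerate}
\item[(a)] On a bounded orbit, $v$ lies between the smallest and the largest root of $f(v)=w$.
\item[(b)] Let $\sigma=0$. The bounded separatrices of $v_-(w)$ form a homoclinic loop if $w<w_M$, and two connections with $v_+(w)$ if $w=w_M$. There are none if $w>w_M$. The separatrices of $v_+(w)$ are unbounded if $w<w_M$.
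\item[(c)] Let $\sigma>0$. At $w=0$ a nonconstant bounded orbit leaves the origin only if $\sigma=\sigma_0$, and it is the \emph{front} $u=v(1-v)/\sqrt2$. At $\sigma=\sigma_0$ the front is the only nonconstant bounded orbit leaving the left branch, and its mirror image at $w=w^*$, the \emph{back}, is the only one leaving the right branch. The folds are included in these branches.
\end{enumerate}

Here (a) is the maximum principle and (b) follows from conservation of energy. In (c) the energy increases. An orbit that leaves $v_-$ and turns back therefore crosses $v=v_-$, contrary to (a). So a bounded one is a monotone connection to $v_+$, and its speed at $w=0$ is the unique Nagumo speed $\sigma_0$. Two such connections $u_1(v),u_2(v)$ with the same $\sigma$ and $w_1<w_2$ are impossible. Indeed, $u_2-u_1$ would pass from positive to negative values, while its derivative at a zero is $(w_2-w_1)/u_1>0$.

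Lemma~\ref{apriori} and the Arzel\`a-Ascoli theorem give the following tool.

\medskip\noindent\textbf{Limit principle.} {\it Take solitary waves with $\epsilon\to0$ and shift them arbitrarily. Then a subsequence converges locally uniformly to a bounded orbit of a layer system with $w\ge0$.}
\medskip

We also use Fenichel's normal form \cite{Fenichel,Jones95}. Take a compact arc of saddles $v_\pm(w)$, and let $\sigma\in[0,1]$ and $\delta\ge0$ be small. A fixed neighborhood of the arc carries coordinates $(X,Y,Z)$, of any prescribed finite smoothness in the point and the parameters, in which (\ref{ode}) reads
\begin{equation}\label{nf}
X'=\Lambda X,\qquad Y'=-\Gamma Y,\qquad Z'=\delta\,[h(Z)+XYh_1].
\end{equation}
Here $\Lambda,\Gamma\ge\mu_0>0$ and $h_1$ depend on all variables and parameters. Moreover,
\begin{equation}\label{Zw}
h=v_\pm(Z)-\gamma Z+O(\delta)\ \text{ in }C^1,\qquad Z=w+O\bigl(\delta(|X|+|Y|)\bigr).
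\end{equation}
We orient $X$ and $Y$ so that their positive half-axes point toward the middle branch of the cubic.

Fix a small $\Delta$, much smaller than the size of the coordinate neighborhoods, and then a small $\eta>0$. Let $B^\pm$ be the boxes $|X|,|Y|\le\Delta$. We call $Y=\Delta$ the \emph{entry face} and $X=\Delta$ the \emph{exit face}.

In $B^+$ we take $-2\eta\le Z\le w^*+2\eta<w_f$. There $\delta/C\le Z'\le C\delta$, because $v>\gamma f(v)$ for $v>0$.

In $B^-$ we let $Z$ range from $-2\eta$ to a value beyond the bound on $w$ in Lemma~\ref{apriori}. So a solitary wave never meets the ends of this range. Here $h(0)=0$ and $-C\le h'\le-1/C$. The unstable manifold of the origin is $Y=Z=0$, and all orbits in $X=0$ tend to the origin.

The limit principle, applied where the wave first leaves $B^-$, and fact (c) show that
\begin{equation}\label{two}
\sigma=o(1)\qquad\text{or}\qquad\sigma=\sigma_0+o(1).
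\end{equation}
Here and below $o(1)$ refers to $\epsilon\to0$ and is uniform over the waves considered. We call the waves of these two kinds \emph{slow} and \emph{fast}.

\begin{lemma}\label{box}
Let $\epsilon$ be small.
\begin{enumerate}
\item[(i)] A solitary wave has $X\ge0$ and $Y\ge0$ whenever it is in $B^-$.
\item[(ii)] If an orbit of (\ref{ode}) passes through $B^-$ from the entry face to the exit face in time $T$, then
\begin{equation}\label{pass}
\begin{gathered}
\Delta e^{-CT}\le X\In,\ Y\Out\le\Delta e^{-\mu_0T},\\
Z\Out=Z\In e^{-H\delta T}+O(\delta Te^{-\mu_0T})
\end{gathered}
\end{equation}
with some $H\in[1/C,C]$. In particular, $Z\Out>0$ if $Z\In\ge\delta/C$ and $T$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X<0$, the orbit reaches a point of the coordinate neighborhood where $-X$ is a fixed large multiple of $\Delta$ and $|Y|\le\Delta$. There $v<v_-(w)-1/C$, contrary to (a) and the limit principle. For $Y<0$ we argue backward in $z$. Part (ii) follows by integrating (\ref{nf}), since $XY\le\Delta^2e^{-\mu_0T}$ throughout the passage and $-h(Z)/Z\in[1/C,C]$.
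\end{proof}

\section{Uniqueness of the fast solitary wave}\label{s4}

We first show that every fast wave consists of repeated rounds along the front and the back.

\begin{lemma}\label{rounds}
A fast wave visits $B^-$ and $B^+$ alternately. It leaves $B^-$ at points with $X=\Delta$, $|Y|+|Z|=o(1)$, and it leaves $B^+$ at points with $X=\Delta$, $|Y|+|Z-w^*|=o(1)$.
\end{lemma}

\begin{proof}
The first departure from $B^-$ is of this kind. After any such departure the wave follows the front and reaches the entry face of $B^+$ with $|X|+|Z|\le\eta_1$, where $\eta_1$ is a small fixed number. Consider a sequence of visits to $B^+$ that begin in this way, with $\epsilon\to0$.

Their duration tends to infinity. Otherwise a limit orbit, with $|w|\le\eta_1$, would leave $B^+$ close to an unstable separatrix of $v_+(0)$. By (c) both these separatrices are unbounded, so for small $\eta_1$ the limit orbit would violate (a).

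If the visits end at $|X|=\Delta$, the limit orbit at the end of the visit is thus a bounded unstable separatrix of the right branch. By (c) it is the back, as claimed.

Suppose instead that the visits end at $Z=w^*+2\eta$. By (c) the limit orbit there must be the saddle itself. The same argument, with boxes around longer arcs, shows that the waves stay $o(1)$-close to the right branch up to any level below $w_f$. Hence they contain points tending to the fold. Take a small ball around the fold, in which $w'>0$, and consider the next exit from it. The limit orbit has $w\ge w_f$, is nonconstant, and stays in the ball for all negative $z$. So it leaves the fold, contrary to (c).

After a departure from $B^+$ the wave follows the back and enters $B^-$ with $|X|+|Z-w^*|\le\eta_1$. If it leaves $B^-$ again, the same argument shows that it does so along the front. The estimates do not depend on the number of the visit, so induction completes the proof.
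\end{proof}

The flow along the front maps the exit face of $B^-$ smoothly to the entry face of $B^+$. Denote the $X$-component of this map by $X^+=F(Y,Z,\sigma,\delta)$. In the same way the back defines $X^-=G(Y,Z,\sigma,\delta)$. The Melnikov integrals $\int e^{-\sigma_0z}u^2dz$ and $\int e^{-\sigma_0z}u\,dz$ along the front are positive. So an increase of $\sigma$ or $w$ makes the separatrix of $v_-$ overshoot $v_+$, at a nonzero rate. Together with the symmetry this gives
\begin{equation}\label{signs}
F_\sigma<0,\qquad F_Z<0,\qquad G_Z>0
\end{equation}
near the front and the back. The next lemma is a form of the exchange lemma \cite{JKL,Jones95}, which we prove in the form needed here.

\begin{lemma}\label{mono}
Fix a small $\epsilon$. Consider a $C^1$ family of orbits entering $B^+$ with $X\In=e^\ell$, where $\ell$ ranges over an interval. Let $|Z\In(\ell)|\le\eta$, let $\sigma(\ell)$ be close to $\sigma_0$, and let
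\[
|dZ\In/d\ell|+|d\sigma/d\ell|\le Ce^\ell .
\]
Then the values of $\ell$ for which the orbit reaches the exit face with $|Z\Out-w^*|\le\eta$ form an interval. On this interval $X^-$ is a strictly decreasing function of $\ell$.
\end{lemma}

\begin{proof}
For such an orbit the passage time satisfies $T\asymp1/\delta$, and $e^\ell$ and $XY$ are $O(e^{-\mu_0T})$. Let $\xi_1,\xi_2,\xi_3$ be the derivatives of $\ln X$, $\ln Y$, $Z$ with respect to $\ell$ at fixed $z$. Put $S=\max_{[0,T]}(|\xi_1|+|\xi_2|)$. From (\ref{nf}),
\begin{align*}
|\xi_3'|&\le C\delta|\xi_3|+Ce^{-\mu_0T}(1+S),\\
|\xi_1'|+|\xi_2'|&\le C_0(X+Y)S+C|\xi_3|+Ce^{-\mu_0T},
\end{align*}
where $C_0$ does not depend on $\Delta$. Hence $|\xi_3|\le CTe^{-\mu_0T}(1+S)$. Since $\int(X+Y)\,dz\le2\Delta/\mu_0$, $\xi_1(0)=1$ and $\xi_2(0)=0$, we get
\[
|\xi_1-1|+|\xi_2|\le 2C_0\Delta S/\mu_0+CT^2e^{-\mu_0T}(1+S).
\]
For small $\Delta$ and $\epsilon$ the right-hand side is therefore at most $1/2$. Then $dT/d\ell=-\xi_1/\Lambda\le-1/C$, and so
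\[
dZ\Out/d\ell\le-\delta/C,\qquad dY\Out/d\ell=O(e^{-\mu_0T}).
\]
Now (\ref{signs}) gives $dX^-/d\ell<0$.

Put $Z\Out=w^*+2\eta$ for the orbits that reach this level before the exit face. Then $Z\Out$ is continuous in $\ell$, and its derivative is negative whenever its value lies in $[w^*-\eta,w^*+\eta]$. So the preimage of this segment is an interval.
\end{proof}

\begin{proposition}\label{fast}
For small $\epsilon$ there is exactly one fast wave, and $\sigma=\sigma_0+O(\epsilon)$.
\end{proposition}

\begin{proof}
For the unstable manifold of the origin, $X^+=F(0,0,\sigma,\epsilon/\sigma)$ has derivative at most $-1/C$ in $\sigma$. So Lemma~\ref{mono} applies with $\ell=\ln X^+$. As $X^+$ decreases from a small fixed value to zero, $Z\Out$ passes from $o(1)$ to $w^*+2\eta$. While $|Z\Out-w^*|\le\eta$, both $X^+$ and $Y\Out$ are exponentially small, so $\sigma=\sigma_0+O(\epsilon)$. By (\ref{signs}), $X^-$ changes sign on this interval. It does so exactly once, by Lemma~\ref{mono}. Hence there is exactly one fast wave with a single round.

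Suppose that a fast wave makes $N\ge2$ rounds. Its first round ends with $X^-_1>0$ and its last one with $X^-_N=0$. The last round starts at a point $(Y_N,Z_N)$ of the exit face of $B^-$. The preceding passage through $B^-$ began with $Z\In=w^*+o(1)$. So (\ref{pass}) gives $Z_N>0$ and $Y_N=o(Z_N)$.

Keep $\sigma$ fixed and consider the orbits starting at $(\theta Y_N,\theta Z_N)$, $0\le\theta\le1$. By (\ref{signs}), $dX^+/d\theta\le-Z_N/C$, while $dZ\In/d\theta=O(Z_N)$. The ends of this family are the first and the last round. Both satisfy $|Z\Out-w^*|\le\eta$ by Lemma~\ref{rounds}. Lemma~\ref{mono} now gives $X^-_N>X^-_1>0$, a contradiction.
\end{proof}

\section{Slow solitary waves and the threshold $\gamma_*$}\label{s5}

\noindent{\it The return map}
\medskip

Let $\sigma$ and $\delta$ be small. The energy $E=u^2/2+\int_{v_-(w)}^v(f(y)-w)\,dy$ satisfies
\begin{equation}\label{dE}
E'=\sigma u^2-\delta\,(v-v_-(w))(v-\gamma w).
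\end{equation}
At $\sigma=\delta=0$ it has the form $E=-XY\chi(X,Y,Z)$ in $B^-$, with $\chi>0$. We define $\cE=-XY\chi$ for all small $\sigma,\delta$, using the same function $\chi$. Then $\cE=E+O(\sigma+\delta)$, and $(\cE,Z)$ serve as coordinates on both faces near $\cE=0$.

For $Z$ in a compact set below $w_M$, the flow along the homoclinic loop maps the exit face smoothly to the entry face. This map is the identity at $\sigma=\delta=0$, and it preserves $Z$ at $\delta=0$. So it has the form
\begin{equation}\label{loop}
(\cE,Z)\longmapsto(\cE+\sigma A_1-\delta A_2,\ Z+\delta A_3),
\end{equation}
where the $A_i$ are smooth functions of $(\cE,Z,\sigma,\delta)$. Introduce the following integrals over the loop at level $w$:
\[
I=\int u^2dz,\qquad J=\int(v-v_-)(v-\gamma w)\,dz,\qquad K=\int(v-v_-)\,dz,
\]
and put $R(w)=J(w)/I(w)$.

At $\cE=\sigma=\delta=0$ we have $A_1=I(Z)$ and $A_2=J(Z)$. To see this, write $E-\cE=\sigma E_1+\delta E_2+O(\sigma^2+\delta^2)$ in $B^-$. Since $E=O(\delta^2)$ on $X=Y=0$, the functions $E_1,E_2$ vanish at the saddles. Since $\cE=0$ on $XY=0$, equation (\ref{dE}) gives $E_1'=u^2$ and $E_2'=-(v-v_-)(v-\gamma w)$ along the unperturbed separatrices. The values of $E_1,E_2$ on the two faces thus supply the integrals over the two tails of the loop, and (\ref{dE}) supplies the rest.

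Likewise, by (\ref{Zw}), the number $K_0=A_3(0,0,0,0)$ equals $K(0)+O(\Delta)$, so it is positive.

\begin{lemma}\label{R}
We have $R(0)=\kappa_0$ and
\begin{equation}\label{Rp}
R'(0)=(\gamma_*(a)-\gamma)\,K(0)/I(0).
\end{equation}
Also $\gamma_*(a)<0$ for $a\le2/5$, and $\gamma_*(a)\to+\infty$ as $a\to1/2$. If $\gamma<\gamma_*(a)$, then $R(w)>R(0)$ for all $0<w<w_M$.
\end{lemma}

\begin{proof}
Write $v_-=s-p$, $q=b^2-p^2$ and $\mu^2=3p^2-b^2$. Then $w=w_M-pq$ and $dw/dp=\mu^2$. The range $0\le w<w_M$ corresponds to $s\le p<b$, and $\mu^2=a$ at $p=s$. On the loop, $y=v-v_-$ satisfies $y'^2=y^2(\mu^2-2py+y^2/2)$. Elementary integration gives $\int y^2dz=2pK-4\mu$ and
\[
K=2\sqrt2\artanh\frac\mu{\sqrt2\,p},\qquad I=\tfrac43b^2\mu-pqK,\qquad J=(p+s-\gamma w)K-4\mu .
\]
At $p=s$ we have $\mu=\sqrt2\,sr$, $q=2s^2(1-r^2)$ and $K=2\sqrt2\,\Theta$, whence $R(0)=\kappa_0$. Next, $K_p=4b^2/(\mu q)$ and $I_p=\mu^2K$. Therefore
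\begin{equation}\label{Psi}
\frac{(J-\kappa_0I)_p}{\mu^2K}=\Psi(p)-\gamma-\kappa_0,\qquad \Psi=\frac1{\mu^2}+\Phi,\qquad \Phi=\frac{4g}{\mu^3qK},
\end{equation}
where $g=b^2(p+s-\gamma w)-3pq$. At $p=s$ we have $g=sa$ and $\Psi=\gamma_*+\kappa_0$. This proves (\ref{Rp}).

To find the sign of $\gamma_*$, write $a\gamma_*=1+1/S_0-a\kappa_0$, where
\begin{gather*}
S_0=\frac{(1-r^2)\Theta}r=1-\sum_{j\ge1}\frac{2r^{2j}}{4j^2-1},\\
a\kappa_0=\sum_{j\ge0}\frac{r^{2j}}{2j+3}\Big/\sum_{j\ge0}\frac{r^{2j}}{(2j+3)(2j+5)} .
\end{gather*}
The ratios $2j+5$ of the coefficients increase. So $a\kappa_0$ exceeds $5$ and increases with $r$, and hence with $a$. The function $1+1/S_0$ increases as well.

At $a=1/3$ we have $r^2=27/32$, $\Theta=\ln\bigl((8+3\sqrt6)/\sqrt{10}\bigr)$ and $1.718<\Theta/r<1.72$. Thus
\[
1+1/S_0<5,\qquad a\kappa_0=\frac{54(\Theta/r-1)}{14-5\Theta/r}>7.16 .
\]
At $a=2/5$ we have $r^2=45/49$, $\Theta=\ln\bigl((7+3\sqrt5)/2\bigr)>1.92$ and $\Theta/r>2$, so $1+1/S_0<57/8<7.16$. Consequently $\gamma_*<0$ both on $(0,1/3]$ and on $[1/3,2/5]$. As $a\to1/2$ we have $r\to1$ and $\kappa_0=O(\Theta)$, so $\gamma_*\to+\infty$.

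Now let $\gamma<\gamma_*$, which forces $a>2/5$. Measure $p,s,\mu$ in units of $b$, $w$ in units of $b^3$, and $\gamma,\kappa_0$ in units of $b^{-2}$. This amounts to setting $b=1$. By (\ref{H}), in these units $\gamma<\frac43\bigl(1+a/(1-a)^2\bigr)<4$. For $s\le p<1$ we have
\[
q\le\frac{2(1-r^2)}{3-2r^2}<\frac17,\qquad p\ge s>0.92,\qquad \frac{11}7<\mu^2<2,\qquad K>5.3 .
\]
Also $\kappa_0>7/\mu^2(s)>3.5$. Since $w\le w_M=s\,q(s)<s/7$, we get $g>p+s-4s/7-3p/7\ge s$. Moreover $g_p=1+(3-\gamma)\mu^2>-1$. Hence
\[
\frac{\Phi_p}\Phi=\frac{g_p}g-\frac{9p}{\mu^2}+\frac1q\Bigl(2p-\frac4{\mu K}\Bigr)>-1.1-5.8+7\cdot1.23>1.5 .
\]
Wherever $\Psi>\gamma+\kappa_0$, we have $\Phi>2.5$, and so $\Psi_p=\Phi_p-6p/\mu^4>3.75-2.5>0$. The inequality $\Psi>\gamma+\kappa_0$ holds at $p=s$, so it persists on $[s,1)$. By (\ref{Psi}), $J-\kappa_0I>0$ on $(s,1)$.
\end{proof}

Put $\kappa=\sigma/\delta=\sigma^2/\epsilon$. The first loop of a slow wave starts at $\cE=Z=0$. By Lemma~\ref{box} it ends with $\cE\le0$. Together with Lemma~\ref{apriori} this gives
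\begin{equation}\label{kap}
1/m\le\kappa\le\kappa_0+o(1).
\end{equation}
Now (\ref{two}), (\ref{kap}) and Proposition~\ref{fast} prove Theorem~\ref{main}(i).

For bounded $\kappa$ we write the first component of (\ref{loop}) as $\cE+\delta A(\cE,Z)$, where $A=\kappa A_1-A_2$. Thus $A(0,Z)=\kappa I(Z)-J(Z)+O(\delta)$ in $C^1$ with respect to $(Z,\kappa)$. With $\delta=\sqrt{\epsilon/\kappa}$, the equation $A(0,0)=0$ has exactly one solution in the range (\ref{kap}), namely
\[
\kappa_1=\kappa_0+O(\sqrt\epsilon).
\]
It gives the unique slow wave that ends after its first loop, which we call \emph{primary}.

\medskip\noindent{\it The case of exactly two waves}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Suppose there are non-primary slow waves with $\epsilon\to0$. For them $A(0,0)<0$. Passing to a subsequence, we may assume that $\kappa\to\kappa_\infty\le\kappa_0$.

Each wave ends in $B^-$ with $X=0$. There $Y\ne0$, since otherwise $|Z|$ would grow backward to the end of its range. So there is a last point on the entry face. The limit orbit through it is a bounded stable separatrix of some $v_-(w_\infty)$. By (b), $0\le w_\infty\le w_M$.

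\emph{Step 1: $w_\infty<w_M$.} Suppose $w_\infty=w_M$. Then the limit orbit comes from $v_+(w_M)$. Take a thin tube $U$ around the right branch over $0\le w\le w_M+\eta$. By (\ref{dE}) and (\ref{kap}), we have $E'\le-\delta/C$ and $w'>0$ in $U$. The wave spends an interval $[z',z'']$ in $U$, where $z''$ precedes the last entry into $B^-$ by a bounded time and $z''-z'\to\infty$.

At $z'$ the wave enters $U$ with $0<w\le w_M+o(1)$. The limit orbit there is a bounded stable separatrix of the right branch. By (b) it is the connection from $v_-(w_M)$. Hence the wave crossed the exit face of $B^-$ a bounded time before $z'$.

At the last entry $\cE=0$, so $E=O(\delta)$. Integrating (\ref{dE}) backward to that crossing of the exit face, we find
\[
\cE\ge\delta(z''-z')/C-C\delta>0
\]
there. This means $Y<0$, contrary to Lemma~\ref{box}.

\emph{Step 2: the last loop starts with $Z<0$.} By Step 1 the last entry is the image under (\ref{loop}) of a point $(\cE,Z)$ with $\cE\to0$ and $Z\to w_\infty$. If $\cE=0$, the backward orbit lies in $Y=0$. Then $Z=0$, since otherwise $Z$ would leave its range, and the wave is primary. So $\cE<0$. From
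\[
0=\cE+\delta A(\cE,Z)=\cE\,(1+O(\delta))+\delta A(0,Z)
\]
we get $A(0,Z)>0$. In the limit $R(w_\infty)\le\kappa_\infty\le R(0)$. By Lemma~\ref{R}, $w_\infty=0$ and $\kappa_\infty=\kappa_0$. Near these values $A_Z=-I(0)R'(0)+o(1)<0$. Since $A(0,0)<0<A(0,Z)$, we conclude that $Z<0$.

\emph{Step 3: the last loop starts with $Z>0$.} This loop is preceded by a passage through $B^-$, whose duration tends to infinity by (\ref{pass}). By Lemma~\ref{box} it is enough to show that $Z\In\ge\delta/C$ at the beginning of this passage. Since $w>0$, this is clear along any subsequence on which $Z\In$ stays away from zero.

If $Z\In\to0$, the entry point tends to that of the loop at $w=0$, so it is itself an image under (\ref{loop}). At its preimage $w>0$, so $Z\ge-C_0\Delta\delta$ by (\ref{Zw}), with $C_0$ independent of $\Delta$. Hence $Z\In\ge\delta(K_0-C_0\Delta-o(1))\ge\delta/C$ for small $\Delta$.

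Steps 2 and 3 contradict each other. So the primary wave is the only slow wave.
\end{proof}

\section{On the formation of multi-humped solitary waves}\label{s6}

When $\gamma>\gamma_*$, the recovery variable left behind by one hump raises the energy gained on the next one. Several humps can then balance each other and form a cluster. Summing Melnikov integrals over successive loops is a known device \cite{SK,CKT}, and cascades of homoclinic orbits to a slow manifold were studied for other flows in \cite{DH,HDH}. Here we combine this device with a shooting argument that joins arbitrarily many clusters at one fixed $\epsilon$.

A \emph{hump} is a passage along the loop (\ref{loop}). A wave has \emph{type} $(n_1,\dots,n_k)$ if it consists of $k$ successive clusters of $n_1,\dots,n_k$ humps, with gaps of order $|\ln\epsilon|$ inside the clusters and of order $\epsilon^{-1/2}$ between them.

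\begin{theorem}\label{words}
Let (\ref{H}) hold, let $\gamma>\gamma_*(a)$, and let $M\ge2$ be an integer. There is $\epsilon_M>0$ with the following property. For $\epsilon<\epsilon_M$, every $\tau\ge0$, every $k\ge1$ and all $n_2,\dots,n_k\in\{1,\dots,M-1\}$, there is a solitary wave of type $(M,n_2,\dots,n_k)$. All its humps are $o(1)$-close to the homoclinic loop at $\sigma=w=0$, and $\sigma^2=\kappa_0\epsilon+O(\epsilon^{3/2})$. The estimates are uniform in $k$ and in the $n_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{R}, $R'(0)<0$. Put $\delta_1=\sqrt{\epsilon/\kappa_1}$, and introduce $\theta,\zeta,\mathsf e$ by
\[
\kappa=\kappa_1-\delta_1K_0|R'(0)|\,\theta,\qquad Z=\delta_1K_0\,\zeta,\qquad \cE=\delta_1^2K_0I(0)|R'(0)|\,\mathsf e .
\]
All three will be bounded by constants depending only on $M$. Since $A(0,0)=0$ at $\kappa=\kappa_1$, Taylor's formula turns (\ref{loop}) into
\begin{equation}\label{model}
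(\mathsf e,\zeta)\longmapsto(\mathsf e+\zeta-\theta+o(1),\ \zeta+1+o(1)).
\end{equation}

In $B^-$ the ratio $\cE'/\cE=\Lambda-\Gamma+\chi'/\chi$ is smooth and vanishes at $\sigma=\delta=0$. So $\cE\Out=\cE\In e^{O(\delta T)}$. Together with (\ref{pass}), this gives three rules for a passage that begins with $\mathsf e<0$.
\begin{enumerate}
\item[(P1)] If $\mathsf e\In\le-1/10$, then $T\asymp|\ln\epsilon|$, and $\mathsf e$ and $\zeta$ change by $o(1)$.
\item[(P2)] If $1/4\le\zeta\Out\le\zeta\In-1/2$, then $T\asymp\epsilon^{-1/2}$ and $\mathsf e\Out=o(1)$.
\item[(P3)] At fixed $\epsilon$, $\zeta\Out\to0$ as $\mathsf e\In\to0$.
\end{enumerate}

Consider an orbit that starts from the exit face with $\mathsf e=o(1)$ and $\zeta=\zeta_0$. Let $n\le M$, put
\[
d=\zeta_0-\theta+(n-1)/2,
\]
and suppose that $|d|\le1/8$. By (\ref{model}) and (P1), after $i\le n$ loops we have
\begin{equation}\label{cluster}
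\mathsf e^{(i)}=i\Bigl(d-\frac{n-i}2\Bigr)+o(1),\qquad \zeta^{(i)}=\zeta_0+i+o(1).
\end{equation}
Here (P1) is applicable because $\mathsf e^{(i)}\le-1/3$ for $i<n$. So the orbit makes a cluster of $n$ humps, which ends with
\begin{equation}\label{end}
\mathsf e^{(n)}=nd+o(1),\qquad \zeta^{(n)}\ge\theta+3/4 .
\end{equation}

We follow the unstable manifold of the origin for $|\theta-(M-1)/2|\le1/8$. We prove the following claim by induction on $k$. There is a closed interval $\mathcal I_k$ of values of $\theta$ on which the orbit begins with clusters of sizes $M,n_2,\dots,n_k$, the last of them with $|d|\le1/8$. Moreover, its final value $\mathsf e^{(n_k)}$ equals $0$ at one end of $\mathcal I_k$, equals $-1/10$ at the other end, and lies strictly between these values inside. At the first of these ends the orbit lies in $X=0$, so it is the required solitary wave.

For the first cluster $\mathsf e=\zeta_0=0$, $n=M$, and $d=(M-1)/2-\theta$ runs over $[-1/8,1/8]$. By (\ref{end}) the continuous function $\mathsf e^{(M)}$ takes values above $0$ and below $-1/10$. This gives $\mathcal I_1$.

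Suppose $\mathcal I_k$ has been found, and let $n=n_{k+1}\le M-1$. Except at the end where $\mathsf e^{(n_k)}=0$, the orbit passes through $B^-$ and leaves it at a level $\zeta_0$ that depends continuously on $\theta$. Toward that end $\zeta_0\to0$ by (P3). So the new $d$ tends to $(n-1)/2-\theta\le-3/8$. At the other end, (P1) and (\ref{end}) give $d\ge1/2$.

Hence there is a closed subinterval on which $|d|\le1/8$, with $d=\pm1/8$ at its ends. On it $1/4\le\zeta_0\le\theta+1/8$. So (\ref{end}) and (P2) show that the gap has order $\epsilon^{-1/2}$ and that the orbit leaves $B^-$ with $\mathsf e=o(1)$. Thus (\ref{cluster}) applies to the new cluster. Again $\mathsf e^{(n)}$ takes values above $0$ and below $-1/10$, which gives $\mathcal I_{k+1}$.

Each step involves at most $M$ loops, and (P2) resets $\mathsf e$ regardless of the earlier errors. So all the $o(1)$ terms are uniform in $k$, and one $\epsilon_M$ serves for all types.
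\end{proof}

The primary wave and the types $(2,1,\dots,1)$ give an $N$-humped wave for every $N$. Different waves have different velocities by Lemma~\ref{apriori}. This proves Theorem~\ref{main}(iii). The last statements of Theorem~\ref{main} are contained in Proposition~\ref{super} and Lemma~\ref{R}, so its proof is complete.

The number of types in Theorem~\ref{words} with $N$ humps is the number of ordered sums of integers from $\{1,\dots,M-1\}$ equal to $N-M$. It grows like $\rho_M^N$, where $\rho_M>0$ solves $\sum_{j=1}^{M-1}\rho_M^{-j}=1$, and $\rho_M\to2$ as $M\to\infty$. Consequently, {\it if $\gamma>\gamma_*(a)$ and $\rho<2$, then for every sufficiently small $\epsilon$ there are more than $\rho^N$ solitary waves with $N$ humps for all large $N$.}

\section{Spectral instability of the slow solitary waves}\label{s7}

The profiles do not depend on $\tau$ in the variable $z$, but their spectra do. Inserting a perturbation $e^{\lambda t}(y_1(z),y_3(z))$ of $(v,w)$ into (\ref{pde}), we obtain the eigenvalue problem
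\begin{equation}\label{evp}
\begin{gathered}
y_1''-\sigma(1+2\tau\lambda)y_1'+(f'(v)-\lambda-\tau\lambda^2)y_1-y_3=0,\\
\sigma y_3'=\epsilon y_1-(\epsilon\gamma+\lambda)y_3 .
\end{gathered}
\end{equation}
A perturbation argument around one pulse is not sufficient here, because a slow wave may be arbitrarily long. We use an oscillation argument instead.

\begin{theorem}\label{unst}
Under condition (\ref{H}) there is $\eta_0(a,\gamma)>0$ with the following property. If $\epsilon$ is small and $\tau\epsilon\le\eta_0$, then for every solitary wave other than the fast one, problem (\ref{evp}) has an exponentially localized solution with a real $\lambda>0$. For an $N$-humped wave of Theorem~\ref{words} there are at least $N$ different such eigenvalues.
\end{theorem}

\begin{proof}
We take $\eta_0\le a$, so that only the slow waves have to be considered. By (\ref{kap}), $\tau\sigma^2\le(\kappa_0+1)\eta_0$. The substitution $(y_1,y_3)=e^{\tau\sigma\lambda z}(P,Q)$, with $\beta=1+\tau\sigma^2$, transforms (\ref{evp}) into
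\begin{equation}\label{PQ}
P''-\sigma P'+(f'(v)-\nu)P-Q=0,\qquad Q'=\delta P-kQ,
\end{equation}
where $\nu=\beta(\lambda+\tau\lambda^2)$ and $k=\delta\gamma+\beta\lambda/\sigma$. We use $\nu$ as the parameter in place of $\lambda>0$.

Let $V_0$ be the homoclinic loop at $\sigma=w=0$. The function $V_0'$ changes sign and lies in the kernel of $d^2/dz^2+f'(V_0)$. So the largest eigenvalue of this operator is positive. Fix $L$ and $\nu_1\in(0,1)$ such that its largest Dirichlet eigenvalue on $(-L,L)$ exceeds $\nu_1$. Below $\nu\in[\nu_1,1]$. Then
\[
\nu_1\le\sigma k+\tau\sigma^2k^2,\qquad \tau\sigma\lambda\le\sqrt{\tau\sigma^2}.
\]
Thus $k$ is as large, and $\tau\sigma\lambda$ as small, as we wish when $\epsilon$ and $\eta_0$ are small.

The limiting system of (\ref{PQ}) has the characteristic equation $(\mu^2-\sigma\mu-a-\nu)(\mu+k)=\delta$. It has one positive root $\mu_1$ and two roots below $-\sqrt a/2$. Take the solution that behaves like $e^{\mu_1z}(1,\mu_1,\delta/(\mu_1+k))$ in the variables $(P,P',Q)$ as $z\to-\infty$. It depends continuously on $\nu$. If it is bounded at $+\infty$, it decays at least like $e^{-\sqrt a\,z/2}$, and so it yields an eigenfunction of (\ref{evp}).

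Put $P=\varrho\sin\varphi$ and $P'=\varrho\cos\varphi$, with $\varphi(-\infty)\in(0,\pi/2)$. The solution starts in the cone $|Q|<\delta\varrho$. On the boundary of this cone
\[
(|Q|-\delta\varrho)'\le\delta\varrho\,(C-k)<0,
\]
so the solution never leaves it. Hence $\varphi$ is defined for all $z$, and
\begin{equation}\label{prufer}
\varphi'=\cos^2\varphi-(\nu-f'(v))\sin^2\varphi+O(\sigma+\delta)\sin\varphi .
\end{equation}
In particular, $\varphi'=1$ at the multiples of $\pi$. Choose $z_*$ so that $f'(v)<0$ for $z\ge z_*$. For such $z$ we have $\varphi'<0$ at the odd multiples of $\pi/2$, so the sectors $(j\pi,j\pi+\pi/2)$ are trapping.

Set $n(\nu)=j$ if $\varphi$ is eventually in the $j$-th of these sectors. Otherwise $\varphi$ stays in one interval $(j\pi+\pi/2,(j+1)\pi)$ for all $z\ge z_*$, and we set $n(\nu)=j+\frac12$. In the latter case $PP'<0$, so $P$ is bounded. Also $\varphi$ stays away from $(j+1)\pi$, because $\varphi'>1/2$ near this value. Hence $\varrho$ and $Q$ are bounded, and $\nu$ corresponds to an eigenvalue.

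The sets $\{n=j\}$ are open. Near a point where $n=j+\frac12$, only the values $j$, $j+\frac12$, $j+1$ occur. By connectedness, $n$ takes every half-integer value between $n(1)$ and $n(\nu_1)$.

Since $f'\le b^2<1/3$, for $\nu=1$ the angle never reaches $\pi/2$. So $n(1)=0$. For $\nu=\nu_1$, consider an interval of length $2L$ on which $v$ is $o(1)$-close to a shift of $V_0|_{[-L,L]}$. By Sturm's comparison theorem and (\ref{prufer}), $\varphi$ crosses a multiple of $\pi$ in this interval. Every slow wave has such an interval, at its first hump. An $N$-humped wave of Theorem~\ref{words} has $N$ disjoint ones. Thus $n(\nu_1)\ge1$ and $n(\nu_1)\ge N$, respectively, which proves the theorem.
\end{proof}

\section{Concluding remarks}\label{s8}

We have shown that, for small $\epsilon$ and $\gamma\ne\gamma_*(a)$, the mFHN system has either exactly two solitary waves with $\tau c^2<1$ or infinitely many. The threshold (\ref{thr}) does not depend on $\tau$, so the alternative holds for the classical FitzHugh-Nagumo system too. On the curve $\gamma=\gamma_*(a)$ the derivative $R'(0)$ changes sign, and it is natural to regard this curve as the singular limit of inclination flips of the kind found in \cite{KSS}. Theorem~\ref{words} shows that the multi-humped waves are not confined to a vicinity of this curve: they exist throughout the region above it.

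For every fixed $\tau$ and small $\epsilon$, all the waves except one have velocity of order $\sqrt\epsilon$ and are spectrally unstable. The fast wave is therefore the only one that can be stable. Waves with $\tau c^2\ge1$ can occur only when the rest state itself is unstable, which confirms the conjecture of \cite{GSV}.

Several questions are not treated here. We do not prove the stability of the fast wave for $\tau>0$, and we do not count the waves on the curve $\gamma=\gamma_*(a)$. The cubic used in the computations of \cite{GSV} corresponds to $a\approx0.13$, which lies in the region with infinitely many waves. However, our bound $\epsilon_0$ is not explicit, so no claim is made for the particular value of $\epsilon$ chosen there.

\end{document}
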